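# Nearly computable reals with prescribed properties and Turing degree bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hertling and Janicki proved a theorem, in four separate cases, for constructing nearly computable reals that meet infinitely many requirements. We prove one theorem that contains all four cases, has weaker hypotheses, and controls the Turing degree of the real. The real can always be made Turing incomparable with a given intermediate c.e. set. Under a uniformity condition, automatic in their first three cases, it can instead be placed below any given high c.e. set. The c.e. degrees that always compute a solution are exactly the high degrees in their cases 1 and 2, and only $\mathbf 0'$ in case 4.

## 1. Background and results

A sequence *converges computably* if it has a computable modulus of convergence. A real is *nearly computable* [HJ1] if it is the limit of a computable dyadic sequence $(x_t)$ such that $x_{s(n+1)}-x_{s(n)}$ converges computably to $0$ for every computable increasing $s$. A real is *weakly computable* if it is the limit of a computable dyadic sequence of finite variation.

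### Previous results

Noncomputable, nearly computable left-c.e. reals exist by Downey and LaForte [DL] and Stephan and Wu [SW]. Hölzl and Janicki [HöJ] constructed a non-speedable one.

The most general construction known is Theorem 3.2 of Hertling and Janicki [HJ2], whose hypotheses we recall in Section 6. It has three kinds of restriction.

- Moves are signed powers of two, with a fixed relative tolerance.
- A two-sided requirement that acts infinitely often must follow an exact cancellation pattern.
- For left-c.e. reals, one must choose between requirements that restrain the real from above (case 3) and requirements that act infinitely often (case 4).

Its conclusion gives no control of the Turing degree. It is known that nearly computable reals compute no promptly simple set, and that the noncomputable ones are not $K$-trivial [HJ1]. Downey and Greenberg [DG] study permitting for the Downey–LaForte construction and its variants.

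### Strategies

We work in one of three *modes*: free, variation, or monotone.

A *strategy* is a total computable map. Its input is a *budget* $\delta\in\{1,\frac12,\frac14,\dots\}$ and dyadic *positions* $z_0,\dots,z_j$. Its output at round $j$ is either *wait*, in which case we put $v_j=0$, or a *move* $(v_j,\varepsilon_j)$. Here $v_j$ is dyadic, and the *tolerance* $\varepsilon_j$ is a positive dyadic or $\infty$. A move with tolerance $\infty$ is a *release*. In monotone mode we require $v_j\ge0$.

A *play* is a finite or infinite sequence of positions satisfying:

- **(L1)** If round $i$ is a move, $j>i$, and all rounds strictly between them are waits, then $|z_j-z_i-v_i|\le\varepsilon_i$.
- **(L2)** In monotone mode, $z_{j+1}\ge z_j+v_j$.

A *run* is an infinite, bounded, computable play. The strategy *secures* $R\subseteq\mathbb R$ if, for every budget $\delta$:

- **(S1)** On every play, $|v_0+\dots+v_j|\le\delta$ for all $j$. In variation mode, $\sum|v_j|\le\delta$.
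- **(S2)** On every run with infinitely many moves, there are infinitely many releases and $\sum v_j$ converges computably.
- **(S3)** The limit of every convergent run belongs to $R$.

The modulus in (S2) need not be uniform. A *forecast* is a total computable dyadic function $F_j=F(\delta;z_0,\dots,z_j)$ such that

- on every play, $|v_j+\dots+v_k|\le F_j$ for all $k\ge j$;
- on every run with infinitely many moves, $\inf_jF_j=0$.

A strategy satisfying (S1) that moves finitely often on every run has the forecast $2\delta$.

An *instance* is a sequence of sets $R_e$ with uniformly computable strategies securing them in one mode. It *has forecasts* if these strategies have uniformly computable forecasts. A *solution* is a nearly computable $\xi\in\bigcap_eR_e$ that is also weakly computable in variation mode, and left-c.e. in monotone mode. Instances of the same mode can be combined by interleaving.

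### New results

**Theorem 1.** Every instance has a solution. Moreover, let $\eta$ be a noncomputable $\Delta^0_2$ real.

(a) For every Turing incomplete c.e. set $B$, there is a solution $\xi$ with $\eta\not\le_T\xi$ and $\xi\not\le_TB$.

(b) If the instance has forecasts, then for every high c.e. set $H$ there is a solution $\xi\le_TH$ with $\eta\not\le_T\xi$.

Call data satisfying the hypotheses of [HJ2, Theorem 3.2] an *HJ system*.

**Theorem 2.** Every HJ system yields an instance with the same requirements. Its mode is free in case 1, variation in case 2, and monotone in cases 3 and 4. In cases 1–3 it has forecasts. For a c.e. set $H$:

(a) In each of cases 1 and 2, $H$ computes a solution of every HJ system if and only if $H$ is high.

(b) In case 4, $H$ computes a solution of every HJ system if and only if $H$ is Turing complete.

(c) In each mode, $H$ computes a solution of every instance with forecasts if and only if $H$ is high.

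So neither highness nor forecasts can be dropped from Theorem 1(b). For case 3 we prove that highness suffices, but do not determine the exact class of degrees. Section 7 strengthens the applications of [HJ2].

The proof uses the Downey–LaForte idea of passing on a large move in small portions. It also uses high permitting through Martin's domination theorem [Ma], and Sacks's preservation and coding methods [Sa]. Treating requirements as games goes back to Lachlan [La]. Cancellation is replaced by a different device: we add a small nonnegative computable real to the total effect of higher-priority activity, turning that effect into a known dyadic constant.

## 2. The construction

Fix an instance and a standard list $(\varphi_e)$ of partial computable functions.

We use a computable function $m_t(p)$, nondecreasing in $t$, whose limit $m(p)\in\mathbb N\cup\{\infty\}$ dominates every computable function. For mere existence, take $m_t(p)=t$. For Theorem 1(b), Martin's theorem gives a total function $\Psi^H$ dominating every computable function. Let $m_t(p)$ be the largest value taken by its approximation at $p$ up to stage $t$, or $0$ if there is none. Since $H$ is c.e., this $m$ is finite and $H$-computable.

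### Workers

We build a tree of *workers*, each with a task and a budget. A worker that is called returns a dyadic number. Let $y_\sigma(t)$ be the sum of the numbers returned by $\sigma$ before stage $t$.

The root has budget $1$ and task $\mathrm{Slow}(0)$. It is created at stage $0$ and called at every later stage. Put $x_t=y_{\rm root}(t)$.

A worker of budget $\delta$ may have one permanent *main child*, of budget $\delta/8$. It may also have one *helper* at a time. A helper created at stage $t$ has budget $\delta2^{-t-4}$, subject to a reduction specified under Play below. A discarded helper is never called again.

- To *delegate*, a worker calls its helper and returns the helper's value. If it has no helper, it creates one and returns $0$.
- To *consult*, it calls its main child and receives the child's value. The first consultation instead creates that child and yields $0$.

A worker is *idle* or *pending*, and is initially idle. Let $p$ be the stage of its latest action, or of its creation if it has not acted. When called at stage $t$, it follows the rule for its state.

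1. **Idle.** It tests whether it is *ready*. If not, it delegates. If so, it discards its helper, becomes pending with *request* $(p,t)$, and returns $0$.
2. **Pending with request $(p,r)$.** If $m_t(p)<r$, it delegates. Otherwise it discards its helper, *acts*, and becomes idle.

A helper created by a pending worker is a *substitute* and receives that worker's own task. Other helpers are *ordinary*. Readiness and action depend on the task.

### Task Slow$(e)$

The main child and ordinary helpers have task $\mathrm{Offset}(e,0)$. The worker keeps a buffer $Q$, initially $0$.

It is ready if some $\varphi_e(i)$ with $i\le t$ halts within $t$ steps with a value in $(p,t]$.

To act, it first checks whether $Q=0$. If so, it consults and stores the result in $Q$. It then subtracts from $Q$, and returns, the *portion*
$$\operatorname{sign}(Q)\min\{|Q|,2^{-l}\},$$
where $l$ is the number of its consultations so far.

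### Task Offset$(e,k)$

Ordinary helpers have task $\mathrm{Offset}(e,k+1)$. The main child has task $\mathrm{Play}(e,c)$, for the constant $c$ chosen below.

Put $\theta_n=\delta4^{-n-2}$. Let $b(t)$ be $x_t$ minus the total returned by the main child before stage $t$. An idle worker that has acted $n$ times computes
$$\rho=c-2\theta_n-b(t).$$
When $n=0$ it provisionally uses $c=b(t)+2\theta_0$, so that $\rho=0$. The value of $c$ is fixed when it first becomes ready.

Let $2^{-l}=\theta_{n+1}$. The worker is ready if

- $t\ge l$, and $\varphi_k(l)$ halts within $t$ steps with value at most $t$; and
- $0\le\rho\le9\theta_n$.

On becoming ready it stores $\rho_n=\rho$. To act, it consults and returns the result plus $\rho_n$.

### Task Play$(e,c)$

The main child and ordinary helpers have task $\mathrm{Slow}(e+1)$. The worker $\sigma$ runs the strategy for $R_e$ with budget $\delta/4$.

At each idle call it supplies the next position $c+y_\sigma(t)$. It is ready if the strategy makes a move $(v,\varepsilon)$. To act, it returns $v$ if $\varepsilon<\infty$. If $\varepsilon=\infty$, it consults and returns the result plus $v$.

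Two adjustments apply to its helpers.

- If the latest move has finite tolerance $\varepsilon$, the budget of a new helper is halved until it is at most $\varepsilon/2$.
- A substitute created at stage $t$ has task $\mathrm{Play}(e,c+y_\sigma(t))$.

Each stage follows one finite chain of calls and creates at most one worker. Hence the construction is computable.

## 3. The limit is a solution

Write
$$y_\sigma=o_\sigma+g_\sigma+h_\sigma .$$
Here $o_\sigma$ sums the worker's own contributions $v$ or $\rho_n$, $g_\sigma$ sums what it has passed on from its main child, and $h_\sigma$ sums the outputs of its helpers.

A buffer is empty at each consultation. Thus the main child $\tau$ has the following property.

> $(*)$ If $\tau$ is called at stage $u<t$ and at no stage in $(u,t)$, then $g_\sigma(u)=y_\tau(u)$, and $g_\sigma(w)$ lies between $y_\tau(u)$ and $y_\tau(t)$ for $u\le w\le t$.

**Lemma 3.** The positions supplied by each Play worker form a play. A worker of budget $\delta$ satisfies $|y_\sigma(t)|\le\delta$. In variation mode, $y_\sigma$ has variation at most $\delta$. In monotone mode, it is nondecreasing.

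*Proof.* Use induction on stages. Between a move of finite tolerance $\varepsilon$ and the next move, a Play worker does not consult. It uses at most one substitute and one ordinary helper, each of budget at most $\varepsilon/2$. It supplies no new position before executing the move. The bounds from earlier stages therefore give (L1), and nonnegativity of earlier outputs gives (L2).

Now check the new outputs from the deepest called worker upwards. We have $|o_\sigma|\le\delta/4$, by (S1) or by
$$\rho_0=0,\qquad \sum_{n\ge1}9\theta_n=3\delta/16.$$
Also $|g_\sigma|\le\delta/8$ by $(*)$, and $|h_\sigma|\le\sum_t\delta2^{-t-4}=\delta/8$. Splitting into portions does not increase variation, so the same estimates apply to variation in variation mode. In monotone mode every contribution is nonnegative. ∎

**Lemma 4.** A worker that acts infinitely often consults infinitely often, and its sequences $o_\sigma$ and $h_\sigma$ converge computably.

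*Proof.* For Slow, the bound on portions is constant between consultations, so the buffer always empties. Also $o_\sigma=0$. For Offset, every action consults and $0\le\rho_n\le9\theta_n$. For Play, the positions form a run by Lemma 3, so (S2) applies. The action stages of a fixed worker are computable, so these moduli convert to moduli in stages.

After an action at stage $a$, only helpers created after $a$ contribute. Their budgets sum to at most $2^{-a}$. This gives a modulus for $h_\sigma$. ∎

Call a worker *true* if it is called infinitely often. Every true worker has exactly one true child. If it acts infinitely often, this is its main child. Otherwise its state is eventually constant, and the true child is its last helper. So the true workers form an infinite path $\sigma_0,\sigma_1,\dots$.

For a true $\sigma$ and large $t$, let $t^\sigma$ be the last stage before $t$ at which $\sigma$ was called. If $\sigma$ is called at $t$, put $I_\sigma(t)=\{y_\sigma(t)\}$. Otherwise let $I_\sigma(t)$ be the closed interval with endpoints $y_\sigma(t^\sigma)$ and $y_\sigma(t)$.

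**Lemma 5.** For each true $\sigma$ there is a real $c_\sigma$ such that $\operatorname{dist}(x_t-c_\sigma,I_\sigma(t))$ converges computably to $0$.

*Proof.* For the root take $c_\sigma=0$. Suppose the claim holds for $\sigma$, and let $\tau$ be its true child.

If $\tau$ is a helper, then eventually both are called at the same stages and $y_\sigma-y_\tau$ is constant. The claim follows.

Otherwise $a=o_\sigma+h_\sigma$ converges computably by Lemma 4. Each endpoint of $I_\sigma(t)$ has the form $a(w)+g_\sigma(w)$ with $w\in\{t^\sigma,t\}$. We claim that $g_\sigma(w)\in I_\tau(t)$. If $\tau$ is called at $t$, so is $\sigma$, whence $w=t$ and $g_\sigma(t)=y_\tau(t)$. If not, apply $(*)$ with $t^\tau\le t^\sigma\le w\le t$.

The function $t\mapsto t^\sigma$ is computable, nondecreasing and unbounded. Since $I_\tau(t)$ is an interval, $c_\tau=c_\sigma+\lim a$ works. ∎

Budgets tend to $0$ along the true path. Lemmas 3 and 5 therefore show that $(x_t)$ is Cauchy. Let $\xi$ be its limit. For each true $\sigma$, Lemma 5 at the stages when $\sigma$ is called shows that $y_\sigma$ converges to $\xi-c_\sigma$.

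Call a true worker *blocked* if it is eventually pending forever.

**Lemma 6.** Infinitely many true workers are unblocked.

*Proof.* Suppose $\sigma_n$ is blocked for all $n\ge n_0$. Let $\mathcal F$ consist of $\sigma_{n_0}$, its substitutes, their substitutes, and so on. It contains every $\sigma_n$ with $n\ge n_0$. Let $f(p)$ be the first stage after $p$ at which a member of $\mathcal F$ becomes pending. This function is total and computable.

Let $(p_n,r_n)$ be the final request of $\sigma_n$. During $(p_n,r_n)$, the workers $\sigma_{n_0},\dots,\sigma_{n-1}$ are already permanently pending, and $\sigma_n$ is idle. No other member of $\mathcal F$ is called. Hence
$$f(p_n)=r_n>m(p_n).$$
As $p_n\to\infty$, this contradicts domination. ∎

Thus every task reached on the true path passes through finitely many substitutes to an unblocked true worker.

**Lemma 7.** If a true worker $\mu$ has task $\mathrm{Offset}(e,0)$, then some true worker with a task $\mathrm{Offset}(e,k)$ acts infinitely often.

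*Proof.* Suppose not. Then all true workers below $\mu$ are helpers, and every task $\mathrm{Offset}(e,k)$ has an unblocked true worker.

By Lemma 5, choose a total $\varphi_k$ such that
$$|x_t-y_\mu(t)-c_\mu|\le2^{-l}$$
whenever $\mu$ is called at a stage $t\ge\varphi_k(l)$. Let $\sigma$ be the unblocked true worker for this $k$. It acts exactly $n$ times, for some $n$, and then remains idle. From its creation onwards, $y_\mu-y_\sigma$ is constant.

The first readiness condition holds at all large stages. If $n=0$, so does the second, a contradiction.

Suppose $n\ge1$. Let $r$ be the last stage at which $\sigma$ became ready, and let $t$ be a call after its last action. Put $2^{-l}=\theta_n$. Readiness at $r$ gives $r\ge\max\{l,\varphi_k(l)\}$. Since $b=(x-y_\sigma)+o_\sigma+h_\sigma$,
$$b(t)=b(r)+\rho_{n-1}+E,\qquad |E|\le2\cdot2^{-l}+2^{-r}\le3\theta_n .$$
Also $b(r)+\rho_{n-1}=c-8\theta_n$. The value computed at $t$ is therefore
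$$\rho=6\theta_n-E\in[3\theta_n,9\theta_n].$$
So $\sigma$ becomes ready again, a contradiction. ∎

By induction, for every $e$ there are unblocked true workers with tasks $\mathrm{Slow}(e)$ and $\mathrm{Play}(e,c)$, for some $c$.

**The requirements hold.** For the Offset worker given by Lemma 7, the value of $b$ when $\rho_n$ is stored is $c-2\theta_n-\rho_n$, which tends to $c$. Thus its main child $\tau$, with task $\mathrm{Play}(e,c)$, satisfies
$$\xi=c+\lim_t y_\tau(t).$$
The adjustment of $c$ preserves this identity on passing to a true substitute. The unblocked true Play worker has infinitely many idle calls. Its positions therefore form a run converging to $\xi$, and (S3) gives $\xi\in R_e$.

**The limit is nearly computable.** Let $s=\varphi_e$ be total and increasing. The unblocked true $\mathrm{Slow}(e)$ worker $\sigma$ cannot remain idle forever, so it acts infinitely often. By Lemma 4, $h_\sigma$ converges computably and the portions converge computably to $0$.

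The length of $I_\sigma(t)$ is at most the absolute value returned at $t^\sigma$, so it converges computably to $0$. By Lemma 5, $x_t-y_\sigma(t)$ converges computably. Hence so does $x_t-g_\sigma(t)$.

Strictly between any two action stages of $\sigma$ lies a value of $s$. So $[s(n),s(n+1))$ contains at most one action, and $g_\sigma(s(n+1))-g_\sigma(s(n))$ is $0$ or a single portion. Consequently $x_{s(n+1)}-x_{s(n)}$ converges computably to $0$.

With Lemma 3, this proves that $\xi$ is a solution.

## 4. Computing the solution from a high set

Assume that the instance has forecasts and that $m\le_TH$ is finite. We show that $\xi\le_TH$.

**Lemma 8.** Given a worker $\sigma$ and a stage $t$ after its creation, $H$ decides

- (A) whether $\sigma$ is called at some stage $\ge t$;
- (B) whether $\sigma$ acts at some stage $\ge t$.

*Proof.* We use recursion on depth. For the root, (A) is trivial.

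Suppose we can decide (A) for $\sigma$. Let $p$ be the stage of its latest action or creation before $t$. If it is idle at the start of stage $t$, simulate through stage $m(p)$. If no new request appears by then, it never acts again. In the remaining cases we know its request $(p,r)$. If $r>m(p)$, it never acts again. Otherwise find $u>\max\{t,r\}$ with $m_u(p)\ge r$. Then (B) holds exactly when $\sigma$ acts in $[t,u)$ or is called at a stage $\ge u$.

Next we decide (A) for its children. A discarded helper is not called again. For the current helper, ask whether $\sigma$ is called again. If so, simulate to that call, at which the helper is either called or discarded.

For the main child, use (B) to go through the further actions of $\sigma$ until one consults or none remain. This terminates by Lemma 4. ∎

Say that $T$ *settles* a sequence within $\varepsilon$ if any two of its values at stages $\ge T$ differ by at most $\varepsilon$. The following $H$-computable recursion settles $y_\sigma$ within a given positive rational $\varepsilon$.

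Let $\delta$ be the budget of $\sigma$. If $2\delta\le\varepsilon$, return $0$. Otherwise return the maximum of the stages found in these three steps.

1. **Helpers.** Choose $t_0$ with $2^{-t_0}\le\varepsilon$. The combined output of helpers created at stages $\ge t_0$ oscillates by at most $\varepsilon/4$. For each helper created at a stage $u<t_0$, recursively settle its output within $\varepsilon2^{-u-3}$. This settles $h_\sigma$ within $\varepsilon/2$.

2. **Own contributions.** For Slow, $o_\sigma=0$. Otherwise use (B) to go through the actions of $\sigma$. Stop when none remain, or when $o_\sigma$ is certified settled within $\varepsilon/4$. For Offset, the bounds $\rho_n\le9\theta_n$ give a certificate. For Play, a round with $F_j\le\varepsilon/8$ gives one. If there are infinitely many actions, the positions form a run with infinitely many moves, so such a round occurs.

3. **Main child.** Use (B) and Lemma 4 to decide whether a main child $\tau$ is ever created. If not, $g_\sigma=0$. Otherwise recursively find $T$ settling $y_\tau$ within $\varepsilon/4$. If $\tau$ is called at some $u\ge T$, then $u$ settles $g_\sigma$ within $\varepsilon/4$, by $(*)$. If not, $\sigma$ acts finitely often by Lemma 4. Use (B) to find its last action, after which $g_\sigma$ is constant.

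The recursion branches finitely, and each recursive call at least halves $\delta/\varepsilon$. So it terminates. Applied to the root, it gives an $H$-computable modulus for $(x_t)$. Hence $\xi\le_TH$.

## 5. Avoiding cones

To finish Theorem 1, we give instances for $\eta\not\le_T\xi$ and for $\xi\not\le_TB$. Both work in all three modes, and the first has forecasts. We then interleave them with the given instance.

### The condition $\eta\not\le_T\xi$

Let $W$ be a c.e. set of pairs $(I,J)$ of nonempty open intervals with dyadic endpoints. Say that $W$ *maps $\xi$ to $\eta$* if

- $\eta\in J$ whenever $(I,J)\in W$ and $\xi\in I$; and
- there are such pairs with $J$ arbitrarily short.

If $\eta\le_T\xi$, some $W$ maps $\xi$ to $\eta$. For irrational $\xi$, use the intervals determined by the oracle bits and outputs of a reduction. For rational $\xi$, use the computability of $\eta$.

Fix computable dyadic approximations $\eta_j\to\eta$. The strategy for $W$ keeps an interval $J^*$, initially $\mathbb R$. At round $j$, after $l$ moves, it looks for $(I,J)$ enumerated in $W$ by step $j$ with
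$$z_j\in I,\qquad\eta_j\in J,\qquad\overline J\subseteq J^*,\qquad|J|\le2^{-l}.$$
If it finds one, it sets $J^*=J$ and moves $(0,\varepsilon)$, where $[z_j-\varepsilon,z_j+\varepsilon]\subseteq I$.

On a run with infinitely many moves, these nested intervals would compute $\eta$. So every run has finitely many moves. If the run converges to $\xi$ and $W$ maps $\xi$ to $\eta$, then the final $J^*$ contains $\eta$, by (L1). A pair with $\xi\in I$ and sufficiently short $J$ then causes another move, a contradiction. The strategy thus secures "$W$ does not map $\xi$ to $\eta$".

### The condition $\xi\not\le_TB$

Let $\Phi$ range over dyadic-valued Turing functionals. Say that $\Phi^B$ *names* $\xi$ if it is total and $|\Phi^B(n)-\xi|\le2^{-n}$ for all $n$. We use the usual convention that the approximation $\Phi^B(n)[t]$ is undefined for at least one stage whenever its computation is destroyed.

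**Lemma 9.** Let $B$ be c.e. and incomplete. Uniformly in $\Phi$ there is a computable sequence $(p_i)$ of natural numbers with $\sum2^{-p_i}\le1$ such that:

(i) if $\Phi^B$ is not total, $\sum2^{-p_i}$ converges computably;

(ii) if $\Phi^B$ is total, then for every function $M\le_TB$ some $i$ satisfies $i\ge M(p_i)$.

*Proof.* Let $(k_i)$ enumerate the halting set without repetition. Let $\lambda(n,i)$ be the last stage $u\le i$ at which one of $\Phi^B(0)[u],\dots,\Phi^B(n)[u]$ is undefined, or $0$ if there is none. Put
$$p_i=k_i+1+\lambda(k_i,i).$$

If $\Phi^B(n)$ diverges, it is undefined at infinitely many stages $u$. For every sufficiently large such $u$, all $i\ge u$ have $k_i\ge n$. Hence $\sum_{i\ge u}2^{-p_i}\le2^{-u}$, proving (i).

If $\Phi^B$ is total, then $B$ computes $\lambda(n)=\lim_i\lambda(n,i)$. Suppose $i<M(p_i)$ for all $i$. Then $k_i=n$ implies
$$i<\max\{M(p):p\le n+1+\lambda(n)\}.$$
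So $B$ decides the halting set, a contradiction. ∎

The strategy for $\Phi$ works in cycles $i=0,1,\dots$. Suppose cycle $i$ starts at round $j$, so that $j\ge i$. Put $v=\delta2^{-p_i}$ and $2^{-n}=v/8$.

If $\Phi^B(n)[j]$ has a value $r$, choose $w\in\{0,v\}$ with $|z_j+w-r|\ge v/2$. Move $(w,v/4)$ and wait until the computation becomes undefined. Then end the cycle with the release $(0,\infty)$. If the computation was undefined at round $j$, make that release at once.

Condition (S1) is clear. If $\Phi^B$ is not total, Lemma 9(i) gives (S2).

If $\Phi^B$ is total, apply Lemma 9(ii) with $M(p)$ a $B$-computable settling stage for the computation at $p+3+\log_2(1/\delta)$. It follows that some cycle never ends, so there are finitely many moves. For that cycle $r=\Phi^B(n)$, and the limit $\xi$ of a convergent run satisfies $|\xi-r|\ge v/4>2^{-n}$.

Thus the strategy secures "$\Phi^B$ does not name $\xi$". This completes the proof of Theorem 1. ∎

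## 6. Proof of Theorem 2

### The hypotheses of Hertling and Janicki

They fix a computable $\iota:\mathbb N\to\mathbb N$ taking every value infinitely often. An HJ system consists of sets $R_e$ (their $\mathcal R_{2e}$) and a computable function $A(d,t,\ell,z)$ with values in $\{0\}\cup\{\pm2^{-n}:n\in\mathbb N\}$.

*Data* consist of a number $d$, a computable dyadic sequence $(x_t)$, and a nonempty finite or infinite computable sequence $0<T_0<T_1<\cdots$. In cases 3 and 4, $(x_t)$ is nondecreasing. Put
$$z_j=x_{T_j-1},\qquad \ell_j=\#\{i<j:a_i\ne0\},\qquad a_j=A(d,T_j,\ell_j,z_j).$$
An index $j$ with $a_j\neq0$ is *first* if $\iota(d)$ is odd and $|a_j|$ has not occurred earlier. Otherwise it is *active*.

In cases 1–3, the data are *admissible* if $|z_k-z_j-a_j|\le|a_j|/2$ whenever $j$ is active and $\ell_k=\ell_j+1$. In case 4, they are admissible if $z_{j+1}\ge z_j+a_j$ whenever $j$ is active and $T_{j+1}$ exists.

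For admissible data, all four cases assume:

- the partial sums of the active $a_j$ have absolute value at most $2^{-d}$;
- if $\iota(d)$ is even, only finitely many $a_j$ are nonzero;
- if $(T_j)$ is infinite and $(x_t)$ converges, its limit lies in $R_{\iota(d)}$.

The additional assumptions are as follows.

1. $A$ takes both signs. For odd $\iota(d)$ and all data, the nonzero $|a_j|$ are nonincreasing, successive terms of the same nonzero size have opposite signs, and each size followed by a smaller nonzero one occurs an odd number of times. For admissible data, each nonzero size occurs finitely often.
2. Case 1 holds, and $\sum|a_j|\le2^{-d}$ for admissible data.
3. $A\ge0$. For odd $e$, $R_e=\mathbb R$ and $A$ vanishes when $\iota(d)=e$.
4. $A\ge0$. For odd $\iota(d)$ and infinite admissible data, $\sum a_j$ converges computably.

### Translation into an instance

Given $e$ and $\delta$, find $d$ with $\iota(d)=e$ and $2^{-d}\le\delta$. Compute $a_j$ from the positions, using $T_j=j+1$.

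- If $a_j=0$, wait.
- If $j$ is first, move $(0,\infty)$.
- If $j$ is active, move $(a_j,|a_j|/2)$ in cases 1–3, and $(a_j,\infty)$ in case 4.

Every finite play and every run gives admissible data with $x_t=z_t$, extended constantly in the finite case. This proves (S1) and (S3). For even $e$, and for all $e$ in case 3, every run has finitely many moves.

In case 4, every move is a release and $0\le v_j\le a_j$. This gives (S2).

Finally, let $e$ be odd in case 1 or 2. Let $F_j$ be twice the size of the latest nonzero $a_i$ with $i\le j$, or $2\delta$ if there is none. In $v_j+\dots+v_k$, the terms of any one size alternate in sign, so their sum has at most that size. Summing over the possible sizes gives $|v_j+\dots+v_k|\le F_j$. On a run with infinitely many moves, the sizes tend to $0$. So $F_j\to0$, and there are infinitely many first indices. This proves (S2) and supplies the forecast.

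### Part (a)

Sufficiency follows from Theorem 1(b). For necessity we give one system of case 2, hence also of case 1.

Regard $\varphi_e$ as a partial dyadic sequence $(q_n)$. Let $n(t)$ be the largest $n\le t$ such that $q_0,\dots,q_n$ have been computed within $t$ steps. Any test involving an undefined $n(t)$ fails.

Put $R_{2e}=\mathbb R$. Let $R_{2e+1}$ say:

> If $(q_n)$ is total and converges to $\xi$, then for almost all $n$ there is $u\ge n$ with $|q_u-\xi|>2^{-n}$.

For $\iota(d)=2e+1$, put $k=d+3+\lfloor\ell/3\rfloor$ and
$$A(d,t,\ell,z)=(-1)^\ell2^{-k}\quad\text{if }n(t)\ge k+4\text{ and }|z-q_{n(t)}|\le2^{-k-3}.$$
Let $A=0$ otherwise. The nonzero values come in alternating triples, with total size at most $3\cdot2^{-d-2}$. So the size and sign hypotheses hold.

Take infinite admissible data, and suppose $(q_n)$ and $(x_t)$ both converge to $\xi$. Then every triple occurs. The positions at its second and third terms differ by at least $2^{-k-1}$. The corresponding values of $q$ differ by at least $2^{-k-2}$, and their indices are at least $k+4$. One of them is more than $2^{-k-4}$ from $\xi$. Thus $\xi\in R_{2e+1}$, and we have an HJ system.

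Suppose $H$ is c.e. and $\Phi^H$ names a solution $\xi$. There is a computable sequence $r_t\to\xi$ with an $H$-computable modulus $M$. Indeed, take the longest initial segment $w_0,\dots,w_n$ of $\Phi^H[t]$, with $n\le t$, satisfying $|w_i-w_j|\le2^{-i}+2^{-j}$. Put $r_t=w_n$, or $0$ if the segment is empty.

For computable increasing $f$, apply the requirements to $q_u=r_{f(u)}$. They give $M(n)>f(n)$ for almost all $n$. By Martin's theorem, $H$ is high.

### Part (b)

Every solution is $\Delta^0_2$, so a complete set computes it. Let $B$ be c.e. and incomplete. Put $R_{2e}=\mathbb R$, and let $R_{2e+1}$ say that $\Phi_e^B$ does not name $\xi$.

For $\iota(d)=2e+1$, take $(p_i)$ from Lemma 9 for $\Phi_e$. Put
$$A(d,t,\ell,z)=2^{-d-1-p_{\lfloor\ell/2\rfloor}}$$
if, for every $n\le\ell$, the value $\Phi_e^B(n)[t]$ is defined and within $2^{1-n}$ of $z$. Let $A=0$ otherwise. Then $\sum a_j\le2^{-d}$.

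Take infinite admissible data. If $\Phi_e^B$ is not total, $\sum a_j$ converges computably by Lemma 9(i), and the requirement is trivial.

Suppose $\Phi_e^B$ is total and infinitely many $a_j$ are nonzero. Then the nondecreasing sequence $(x_t)$ is bounded, and its limit $\xi$ satisfies $|\xi-\Phi^B_e(n)|\le2^{1-n}$ for all $n$. So $B$ computes a function $M$ with
$$\xi-x_{M(p)}<2^{-d-1-p}.$$
For each $i$, the nonzero term with $\ell_j=2i+1$ is active, and $T_j-1\ge j\ge i$. Hence $\xi-x_i\ge2^{-d-1-p_i}$, and so $i<M(p_i)$. This contradicts Lemma 9(ii).

Thus only finitely many $a_j$ are nonzero when $\Phi_e^B$ is total. If $\Phi_e^B$ named $\lim x_t$, infinitely many would be nonzero. We have therefore obtained a system of case 4 with no solution computable from $B$.

### Part (c)

Sufficiency is Theorem 1(b). In the free and variation modes, necessity follows from (a). In monotone mode, the proof of Corollary 10(ii) below gives an instance with forecasts whose solutions are all non-speedable. Every non-speedable left-c.e. real is high [MT]. ∎

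## 7. Applications

We recall the notions used in [HJ2].

- A real is *divergence bounded computable* (d.b.c.) if it has a computable approximation with at most $f(n)$ non-overlapping changes of size $\ge2^{-n}$, for some computable $f$.
- A weakly computable real is *variation random* [Mi] if, for every computable approximation of finite variation, that variation is Martin-Löf random.
- A real $\xi$ is *regainingly approximable* if some computable nondecreasing $q_n\to\xi$ satisfies $\xi-q_n<2^{-n}$ infinitely often. For nearly computable left-c.e. reals, this is equivalent to being speedable in the sense of Merkle and Titov [HöJ].

For left-c.e. reals, Solovay reducibility $\alpha\le_S\beta$ means that $D\beta-\alpha$ is left-c.e. for some $D\in\mathbb N$. It implies $\alpha\le_T\beta$, and if $\alpha$ is random then so is $\beta$ [DH].

The three headline applications in [HJ2] are nearly computable reals that are, respectively, not d.b.c., Solovay incomparable with a given intermediate real, and variation random. The following strengthens all three. Part (ii) also strengthens the non-speedability theorem of [HöJ].

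**Corollary 10.** Every high c.e. set $H$ computes nearly computable reals $\xi$ of each of the following kinds.

(i) $\xi$ is 1-generic and computes no noncomputable d.b.c. real.

(ii) Given a noncomputable left-c.e. $\alpha$ and a nonrandom left-c.e. $\beta$: $\xi$ is left-c.e. and non-speedable, $\alpha\not\le_T\xi$, and $\xi\not\le_S\beta$.

(iii) $\xi$ is weakly computable, variation random and 1-generic, hence low.

In each case, $\xi\le_TH$ may be replaced by Turing incomparability with any given noncomputable incomplete c.e. set.

*Proof.* By Theorem 1, it suffices to give strategies with forecasts. As in Section 6, $(q_n)$ ranges over partial computable dyadic sequences, with associated index $n(j)$.

To *go to $a$ inside* an open set $I\ni a$ means to move $(a-z_j,\varepsilon)$ with $[a-\varepsilon,a+\varepsilon]\subseteq I$. Put $N=(z_0-\delta/2,z_0+\delta/2)$.

Fix a random left-c.e. real $\Omega=\sum_l\omega_l<1$, where the $\omega_l$ form a computable sequence of positive dyadics. By subdividing terms, assume this sequence is nonincreasing.

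**Genericity, in the free and variation modes.** For an effectively open $U$, first move $(0,\delta/4)$. If a dyadic $a\in U\cap N$ appears, go to $a$ inside $U$ and wait forever. The limit either lies in $U$ or has the neighbourhood $N$ disjoint from $U$. These requirements give 1-genericity, and each strategy moves at most twice.

**(i), in free mode.** First we construct a uniformly computable family of convergent sequences whose limits include all d.b.c. reals. Given partial computable $q$ and $f$, at step $t$ find the largest $L\le t$ such that

- $q_0,\dots,q_L$ and $f(0),\dots,f(L)$ have been computed; and
- $q_0,\dots,q_L$ obeys the bound $f(n)$ for every $n\le L$.

Output $q_L$, or $0$ if there is no such $L$. Either the output is eventually constant, or $L\to\infty$ and $q$ obeys all the bounds and so converges.

Take a sequence $\eta_j\to\eta$ from this family and a set $W$ as in Section 5. Move $(0,\delta/4)$. Wait for $(I_0,J_0),(I_1,J_1)\in W$ with $\overline{J_0}\cap\overline{J_1}=\emptyset$ and dyadics $a_i\in I_i\cap N$. Go to $a_0$ inside $I_0$. Thereafter, whenever the latest target is $a_i$ and $\eta_j\in J_i$, go to $a_{1-i}$ inside $I_{1-i}$.

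Use tolerance at most $\delta2^{-l-2}$ for move number $l=0,1,\dots$. The tolerances sum to at most $\delta/2$ and the targets lie in $N$, so (S1) holds. There are finitely many moves because $\eta_j$ converges.

Suppose $W$ maps the limit $\xi$ to $\eta$. If the two pairs appear, the final target gives $\xi\in I_i$ and $\eta\notin J_i$, which is impossible. So they never appear. Then $\xi\in N$, and $\eta\in\overline J$ for every $(I,J)\in W$ with $I\cap N\ne\emptyset$. Searching for short such $J$ computes $\eta$.

**(ii), in monotone mode.** Section 5 handles $\alpha\not\le_T\xi$.

For non-speedability, let $2^{2-n_0}=\delta$. For $n=n_0,n_0+1,\dots$, wait until $q_n$ is computed and $z_j\ge q_n-2^{-n}$. Then move $(2^{1-n},\infty)$. The moves sum to at most $\delta$, and $2^{2-n}$ for the current $n$ is a forecast. If $(q_n)$ is nondecreasing with limit $\xi$, every wait ends. Then (L2) gives $\xi-q_n\ge2^{-n}$ for all $n\ge n_0$. So $\xi$ is not regainingly approximable.

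For $\xi\not\le_S\beta$, fix computable approximations $\beta_j\to\beta$. Given $D$ and $q$, put $\gamma_j=\max_{n\le n(j)}q_n$. For $l=0,1,\dots$, wait until
$$|z_j+\gamma_j-D\beta_j|<2^{-l},$$
and then move $(\delta\omega_l,\infty)$.

A run is bounded and nondecreasing, so it has a limit $\zeta$. If it had infinitely many moves, both $D\beta-\zeta=\lim\gamma_j$ and $\zeta-\delta\Omega$ would be left-c.e., the latter by (L2). Then $\Omega\le_S\beta$, a contradiction. So there are finitely many moves, and $\gamma_j$ does not converge to $D\beta-\zeta$. Over all $D$ and $q$, this gives $\xi\not\le_S\beta$.

**(iii), in variation mode.** In cycle $l$, put $u_l=\delta\omega_l/2$. Wait until $|z_j-q_{n(j)}|\le u_l/8$, and move $(u_l,u_l/4)$. Wait until the same inequality holds at a later round, and move $(-u_l,\infty)$.

The total size of the moves is at most $\delta\Omega$. Since $u_l$ is nonincreasing and tends to $0$, the current $u_l$ is a forecast.

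Suppose $q_n\to\xi$ with finite variation $V$. Then every cycle ends. Between its two moves, $q$ changes by at least $u_l/2=\delta\omega_l/4$. These changes occur on a computable sequence of non-overlapping index intervals. Hence $V-\delta\Omega/4$ is left-c.e., so $\Omega\le_SV$ and $V$ is random. ∎

Combining (ii) with [MT] gives a further characterization: *a c.e. degree computes a non-speedable, nearly computable left-c.e. real if and only if it is high.*

## References

- [DG] R. Downey and N. Greenberg, *A Hierarchy of Turing Degrees*, Annals of Mathematics Studies 206, 2020.
- [DH] R. Downey and D. Hirschfeldt, *Algorithmic Randomness and Complexity*, Springer, 2010.
- [DL] R. Downey and G. LaForte, Presentations of computably enumerable reals, *Theoret. Comput. Sci.* 284 (2002).
- [HJ1] P. Hertling and P. Janicki, Nearly computable real numbers, arXiv:2301.08124.
- [HJ2] P. Hertling and P. Janicki, Nearly computable numbers with additional properties, arXiv:2611.15254.
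- [HöJ] R. Hölzl and P. Janicki, Benign approximations and non-speedability, arXiv:2303.11986.
- [La] A. H. Lachlan, On some games which are relevant to the theory of recursively enumerable sets, *Ann. of Math.* 91 (1970).
- [Ma] D. A. Martin, Classes of recursively enumerable sets and degrees of unsolvability, *Z. Math. Logik Grundlagen Math.* 12 (1966).
- [Mi] J. S. Miller, On work of Barmpalias and Lewis-Pye: a derivation on the d.c.e. reals, in *Computability and Complexity*, Springer, 2017.
- [MT] W. Merkle and I. Titov, Speedable left-c.e. numbers, *CSR 2020*.
- [Sa] G. E. Sacks, The recursively enumerable degrees are dense, *Ann. of Math.* 80 (1964).
- [SW] F. Stephan and G. Wu, Presentations of K-trivial reals and Kolmogorov complexity, *CiE 2005*.
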